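\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tcolorbox}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Observation}[Theorem]{Observation}
\newtheorem{Claim}[Theorem]{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\idx}{\mathrm{Index}}
\newcommand{\lp}{\mathrm{LP_{level}}}
\newcommand{\vseq}{V_{\mathrm{seq}}}
\newcommand{\vpre}{V_{\mathrm{pre}}}

\title{Budgeted Learning with Martingale Arms:\\ Beating $0.5$ against the Optimal Policy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study budgeted learning, in which a policy spends $T$ plays on independent Bayesian arms and then commits to one arm. The best known polynomial-time guarantee is $(1-e^{-2})/2\approx 0.432$, due to Guha (2026). No better ratio is possible against the standard LP relaxation.

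We give a polynomial-time $0.5+\Omega(1)$ approximation of the optimal policy for arbitrary martingale arms. Our algorithm pauses arms and later returns to them. We show that this is necessary: policies that finish with one arm before starting the next cannot beat $0.5$, even with unlimited computation.
\end{abstract}

\section{Introduction}

We study the budgeted learning problem, also called the budgeted multi-armed bandit problem. There are $n$ alternatives, or arms, whose unknown qualities have independent priors. Playing an arm gives an observation and updates the posterior of that arm. A policy makes at most $T$ plays adaptively, then selects one arm and receives its posterior mean. Nothing is earned during exploration. Following the literature, we model each arm as a finite Markov chain on which the posterior mean is a nonnegative martingale.

The problem was posed by Madani, Lizotte, and Greiner~\cite{MLG04}. Dynamic programming solves it in time exponential in $n$, and the question is how much of the optimal value an efficient policy can obtain. Guha and Munagala gave the first constant approximation~\cite{GM07} and later reached the ratio $1/3-\eps$~\cite{GM13}. Recently, Guha~\cite{Guha26} improved the ratio to $(1-e^{-2})/2\approx0.432$, which is the best published bound that we know of.

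These algorithms have two features in common. They are analyzed against LPs that impose the budget and the single selection only in expectation. They are also \emph{non-preemptive}: once they leave an arm, they never play it again. Guha~\cite{Guha26} showed that the optimal policy itself may obtain only $(1-e^{-2})/2$ of the LP value. Any further progress therefore needs a better upper bound on the optimum.

\subsection{Our Contributions}

We go past the LP gap, and also past the ratio $0.5$.

\begin{Theorem}\label{thm:main}
Budgeted learning with martingale arms admits a randomized $(0.5+10^{-5})$-approximate policy that runs in time polynomial in $T$ and in the description of the arms.
\end{Theorem}

The ratio $0.5$ is a barrier in its own right. We prove in Observation~\ref{obs:negative} that non-preemptive policies cannot guarantee any larger constant, whichever relaxation is used to find them. Our margin over $0.5$ is small, and we do not determine the best possible ratio.

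\paragraph{Techniques.}
By the martingale property, selecting an arm has the same expected value as first playing it up to depth $T$ and then selecting it. We may thus treat the selection as a sequence of extra plays. After this padding, the optimal policy is a bandit policy with horizon $2T$. A Gittins index policy with horizon $T$ obtains half of its value, by the prevailing-charge argument of Weber~\cite{Weber92}. As in~\cite{GM07,Guha26}, the arm that is interrupted by the budget is simply selected. We then study the instances on which this baseline is nearly tight.

\begin{itemize}
\item We prove a converse to the $0.5$ guarantee. If it is nearly tight, then the $T$ largest charges are all close to one deterministic rate. It follows that the optimal policy earns this rate on essentially all of its padded plays. It also follows that, after \emph{any} adaptive exploration, unused plays can still be converted into payoff at this rate (Section~\ref{sec:flat}).

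\item Suppose that the optimal policy spends a constant fraction of its budget outside the selected arm and one other arm. Then a sequential policy gains by finishing some short explorations before it selects (Section~\ref{sec:large}).

\item Otherwise, the optimal policy spends almost the whole budget on one arm, and finds the arm to select with the few plays that remain. The number of remaining plays is random and may range over many orders of magnitude. We handle all of these scales with one LP, in which a long exploration may hand its leftover plays to a short index policy on the other arms (Section~\ref{sec:small}).
\end{itemize}

Sun, Tang, and Wang~\cite{STW25} use the same overall scheme for online stochastic matching: they prove a converse to a $0.5$ guarantee, and then split the remaining instances into two cases. Their free-deterministic decomposition plays the role for threshold rules that Lemma~\ref{lem:flat} plays for the index policy. Our truncated load constraints, and the rounding by subsampling and priorities, follow the work on correlated knapsacks and non-martingale bandits~\cite{GKMR11,Ma18}.

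\subsection{Further Related Works}

Gupta, Krishnaswamy, Molinaro, and Ravi~\cite{GKMR11} gave constant approximations without the martingale assumption, and showed that preemption can then help by an unbounded factor. Ma~\cite{Ma18} obtained the ratio $4/27$ in that model. Both works extend the stochastic knapsack problem of Dean, Goemans, and Vondr\'ak~\cite{DGV08}. For bounded exchangeable observations, Guha~\cite{Guha26} approaches $1-1/e$ when the LP value is not too small relative to the budget. Theorem~\ref{thm:main} needs neither assumption.

Index policies for discounted bandits are due to Gittins~\cite{Gittins79}. Dumitriu, Tetali, and Winkler~\cite{DTW03} applied the charging argument to undiscounted chains with a target state. Goel, Khanna, and Null~\cite{GKN09} proposed a different index for budgeted learning; see~\cite{Guha26} on the withdrawal of its arXiv version. The same objective appears in Bayesian ranking and selection~\cite{FPD08}.

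\section{Preliminaries}

Each arm $i\in[n]$ is a finite Markov chain with a start state, rational transition probabilities $p_{uv}$, and rational payoffs $r(u)\ge0$ such that
\[
r(u)=\sum_v p_{uv}\,r(v)\qquad\text{for every state }u.
\]
Terminal states have self-loops. A play advances one arm by one transition, and different arms are independent. A policy makes at most $T\ge1$ plays, selects one arm, and receives the payoff of its current state. We write $\opt$ for the optimal expected payoff. By adding an arm of payoff $0$, we assume $n\ge2$.

The \emph{depth} of an arm is the number of times it has been played. We sample each trajectory $u_i(0),u_i(1),\dots$ in advance and write $X_i(k)=r(u_i(k))$. Let $\F_i(k)$ be generated by $u_i(0),\dots,u_i(k)$, the complete trajectories of all other arms, and all random bits. Then $X_i$ is a martingale for $\F_i$. A \emph{stopping time of arm $i$} always refers to this filtration. In any adaptive sequence of plays, the number $\tau_i$ of plays on arm $i$ is such a stopping time, and the entire run is $\F_i(\tau_i)$-measurable.

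\subsection{Charges and the optimal policy}

Fix a horizon $L\ge1$. Imagine that each play costs $\lambda\ge0$, and that an arm pays out only if it reaches depth $L$. The value of this game in state $u$ at depth $k$ is
\[
Q_L(u;\lambda)=r(u),\qquad
Q_k(u;\lambda)=\max\Big\{0,\;-\lambda+\sum_v p_{uv}\,Q_{k+1}(v;\lambda)\Big\}\quad(k<L).
\]
By induction, $0\le Q_k(u;\lambda)\le r(u)$. The second argument of the maximum is continuous and strictly decreasing in $\lambda$, and has a unique root $\gamma_k(u)\ge0$. This root is the Gittins index. For $1\le k\le L$, define the \emph{charge} of the $k$-th play of arm $i$, and the \emph{credit} after that play, by
\[
c_i(k)=\min_{0\le j<k}\gamma_j(u_i(j)),\qquad Y_i(k)=Q_k\big(u_i(k);c_i(k)\big).
\]
Set $Y_i(0)=0$. Note that $0\le Y_i(k)\le X_i(k)$ and $Y_i(L)=X_i(L)$. The next lemma is the form of Weber's argument~\cite{Weber92} that we need.

\begin{Lemma}\label{lem:charge}
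If $1\le k<L$ and $c_i(k+1)<c_i(k)$, then $Y_i(k)=0$. Moreover, every stopping time $\tau\le L$ of arm $i$ satisfies
\[
\E[Y_i(\tau)]=\E\Big[\sum_{k=1}^{\tau}c_i(k)\Big].
\]
\end{Lemma}

\begin{proof}
If $k=0$ or $c_i(k+1)<c_i(k)$, then $c_i(k+1)=\gamma_k(u_i(k))$. In this case $Y_i(k)$ and $Q_k(u_i(k);c_i(k+1))$ are both $0$. Otherwise $c_i(k+1)=c_i(k)$, and the two quantities are equal by definition. Since $c_i(k+1)\le\gamma_k(u_i(k))$, the maximum defining $Q_k$ is attained by its second argument. Hence, for every $k<L$,
\[
Y_i(k)=Q_k\big(u_i(k);c_i(k+1)\big)=-c_i(k+1)+\E[Y_i(k+1)\mid\F_i(k)].
\]
Optional stopping finishes the proof.
\end{proof}

For $B\subseteq[n]$, let $\Gamma_L(B,m)$ be the expected sum of the $m$ largest charges among $\{c_i(k):i\in B,\,k\le L\}$, with zeros appended if needed. The ratio $\Gamma_L(B,m)/m$ is nonincreasing in $m$. Define
\[
W_L(B)=\Gamma_L(B,L),\qquad W=W_T([n]).
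\]
\emph{Unless another horizon is specified, charges and credits use $L=T$.}

Fix an optimal policy. Let $\tau_i$ be the number of its plays on arm $i$, and let $w$ be the arm it selects. Its \emph{padded run} consists of its plays, followed by extra plays of $w$ up to depth $T$. The depths in the padded run are the stopping times
\[
D_i=\begin{cases}T& \text{if } i=w,\\ \tau_i&\text{otherwise,}\end{cases}
\qquad\text{and they satisfy }\ \sum_iD_i\le2T.
\]
Let $R_i=\E[X_i(\tau_i)\one[w=i]]$, so that $\opt=\sum_iR_i$. The event $\{w=i\}$ lies in $\F_i(\tau_i)$, and therefore
\begin{equation}\label{eq:pad}
R_i=\E\big[X_i(T)\,\one[w=i]\big]\le\E[Y_i(D_i)].
\end{equation}
Summing over $i$ and applying Lemma~\ref{lem:charge} gives our upper bound:
\begin{equation}\label{eq:upper}
\opt\le\Gamma_T([n],2T)\le2W.
\end{equation}

\subsection{Baseline algorithm}

For a nonempty set $B$ and $1\le m\le L$, the policy $\idx(B,L,m)$ works as follows.
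\begin{itemize}
\item In each of $m$ steps, play an arm of $B$ whose next charge, for horizon $L$, is largest. Break ties in favor of the arm played in the previous step.
\item Select the arm of the last step.
\end{itemize}
The next charge of an arm is known before it is played, so the policy is well defined.

\begin{Lemma}\label{lem:index}
$\idx(B,L,m)$ has expected payoff at least $\Gamma_L(B,m)\ge\frac mL\,W_L(B)$. The same payoff can be obtained with only $m-1$ plays.
\end{Lemma}

\begin{proof}
Charges are nonincreasing along each arm, so the policy pays the $m$ largest charges. It leaves an arm only when the charge of that arm has strictly dropped. By Lemma~\ref{lem:charge}, all arms except the selected one end with credit $0$, and the expected total credit is $\Gamma_L(B,m)$. The payoff of the selected arm is at least its credit. Finally, the outcome of the last play does not affect the selection. By the martingale property, that play can be skipped.
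\end{proof}

\begin{Corollary}\label{cor:half}
The baseline $\idx([n],T,T)$ has expected payoff at least $W\ge0.5\cdot\opt$.
\end{Corollary}

\section{Warm up: one safe arm and slow arms}\label{sec:warm}

This section explains informally where the baseline loses, and then proves the barrier for non-preemptive policies. The proof of Theorem~\ref{thm:main} does not depend on it.

\paragraph{Two arms.}
Consider a \emph{safe} arm with constant payoff $1$, and a \emph{slow} arm whose payoff stays at $1$ until its $T$-th play. That play reveals a large value $M$ with probability $1/M$, and $0$ otherwise. All charges equal $1/T$, and the baseline obtains $1$. The optimal policy finishes the slow arm and falls back on the safe arm, which gives $2-1/M$. So to beat $0.5$, a policy must actually finish some explorations, and must still have a good arm to select when they fail.

\paragraph{Many arms.}
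In general, the slow arm must first be found. Every play spent on other arms shortens the depth that it can reach. If the tolerable delay is random, a policy has to search all arms at a small scale before it searches any arm at a larger scale. The following construction makes this precise. Checkpoints of growing length are also used in the preemption example of~\cite{GKMR11}.

\begin{Observation}\label{obs:negative}
For every $\eps>0$, there is an instance on which every non-preemptive policy obtains at most $(0.5+\eps)\cdot\opt$. This holds even if the policy orders the arms adaptively and may select any arm at the end.
\end{Observation}

\begin{proof}
Take an integer $M\ge2$, checkpoints $k_j=(M+1)^j$ for $j\in[M]$, and $T=2(M+1)^{M+1}$. There is one safe arm, and there are $M$ identical arms of the following kind. At each depth $k_j$, an arm that is not yet \emph{lit} undergoes a trial and becomes lit with probability $p=M^{-3/2}$. An arm lit at checkpoint $j$ reveals its value at depth $T-Mk_j$. This value is $M$ with probability $1/M$, and $0$ otherwise. An arm that is never lit has value $0$. The payoff of a state is the conditional expected value, which is at most $1$ before a revelation. Since $T-Mk_j>T/2$, at most one revelation fits in the budget.

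A preemptive policy brings all $M$ arms to depth $k_1$, then to depth $k_2$, and so on. When the first arm is lit, say at checkpoint $j$, the other arms have used at most $Mk_j$ plays. So the lit arm can be finished, with the safe arm as a fallback. Thus
\[
\opt\ge1+\big(1-(1-p)^{M^2}\big)(1-1/M),
\]
and the right side tends to $2$ as $M\to\infty$.

Now consider a non-preemptive policy. Call a trial at checkpoint $j$ \emph{timely} if at most $Mk_j$ plays were made before its arm was started. A revelation requires a successful timely trial. Once any arm has reached checkpoint $j$, later arms have no timely trials at checkpoints $j'<j$, because $k_j>Mk_{j'}$. Along the timely trials, the checkpoint is therefore nondecreasing, and it strictly increases within each arm. Hence there are at most $2M$ timely trials, and a revelation has probability at most $2Mp=2/\sqrt M$. A revealed value has mean $1$, so the expected payoff is at most $1+2/\sqrt M$.
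\end{proof}

\section{Flat Charges and Cashing Out}\label{sec:flat}

If $W=0$, then $\opt=0$ and there is nothing to prove. From now on, we scale the payoffs so that $W=1$, and write
\[
\opt=2-\Delta.
\]
By~\eqref{eq:upper}, $\Delta\ge0$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the charges of all arms in sorted order. As $\E[\lambda_1+\dots+\lambda_T]=1$, we may define
\[
\delta=\E\Big[\sum_{t=1}^T\Big(\frac1T-\lambda_t\Big)^+\Big]=\E\Big[\sum_{t=1}^T\Big(\lambda_t-\frac1T\Big)^+\Big],
\]
where $a^+=\max\{a,0\}$. The following lemma says that~\eqref{eq:upper} can be nearly tight only if these charges are close to $1/T$.

\begin{Lemma}[Flatness Lemma]\label{lem:flat}
$\delta\le\Delta$.
\end{Lemma}

\begin{proof}
Fix $z\ge0$. The variables $N_i=\frac1T\,|\{k\le T:c_i(k)>z\}|$ are independent and lie in $[0,1]$. Put
\[
N=\sum_iN_i,\qquad F=\min\{1,N\},\qquad F_i=\min\{1,N-N_i\},\qquad f(z)=\E[F].
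\]
We claim that, for every outcome,
\begin{equation}\label{eq:point}
\sum_i(F-F_i)^2+F(1-F)\le2F-\min\{2,N\}.
\end{equation}
\begin{itemize}
\item If $N\le1$, the left side is $\sum_iN_i^2+N-N^2\le N$.
\item If $N\ge2$, both sides are $0$.
\item If $N=1+a$ with $0<a<1$, the right side is $1-a$ and the left side is at most $\sum_i(N_i-a)^+$. If this sum has at most one positive term, it is at most $1-a$ because $N_i\le1$. Otherwise it is at most $N-2a=1-a$.
\end{itemize}
The Efron--Stein inequality~\cite[Theorem~3.1]{BLM13} states that $\mathrm{Var}(F)\le\sum_i\E[(F-F_i)^2]$ whenever $F$ is a square-integrable function of independent variables and each $F_i$ does not depend on the $i$-th variable. Together with~\eqref{eq:point}, it gives
\[
f(z)\big(1-f(z)\big)=\mathrm{Var}(F)+\E[F(1-F)]\le\E\big[2F-\min\{2,N\}\big].
\]
We have $T\int_0^\infty f=1$ and $T\int_0^\infty\E[\min\{2,N\}]\,dz=\Gamma_T([n],2T)\ge\opt$. Hence $T\int_0^\infty f(1-f)\le\Delta$.

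On the other hand, let $z_0=1/T$. By the definition of $\delta$, both $\int_0^{z_0}(1-f)$ and $\int_{z_0}^\infty f$ equal $\delta/T$. Since $f$ is nonincreasing,
\[
\int_0^\infty f(1-f)\ge f(z_0)\int_0^{z_0}(1-f)+\big(1-f(z_0)\big)\int_{z_0}^\infty f=\frac\delta T.\qedhere
\]
\end{proof}

The first consequence is that no way of spending $2T$ plays earns much more than $1/T$ per play. For the optimal policy, let $\sigma_i=R_i-\E[D_i]/T$ denote the \emph{surplus} of arm $i$.

\begin{Lemma}\label{lem:fair}
If $D'_i\le T$ are stopping times with $\sum_iD'_i\le2T$ on every outcome, then
\begin{equation}\label{eq:fair}
\sum_i\E\big[Y_i(D'_i)-D'_i/T\big]\le2\Delta.
\end{equation}
Consequently, $\sum_i(-\sigma_i)^+\le3\Delta$ and $\E[2-\sum_iD_i/T]\le3\Delta$.
\end{Lemma}

\begin{proof}
By Lemmas~\ref{lem:charge} and~\ref{lem:flat}, the left side of~\eqref{eq:fair} is
\[
\E\Big[\sum_i\sum_{k\le D'_i}\Big(c_i(k)-\frac1T\Big)\Big]\le\E\Big[\sum_{t=1}^{2T}\Big(\lambda_t-\frac1T\Big)^+\Big]\le2\delta\le2\Delta.
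\]
Take $D'_i=D_i$ for the arms with $\sigma_i>0$, and $D'_i=0$ for the others. With~\eqref{eq:pad}, this gives $\sum_i\sigma_i^+\le2\Delta$. Both remaining claims follow from $\sum_i\sigma_i=-\Delta+\E[2-\sum_iD_i/T]\ge-\Delta$.
\end{proof}

The second consequence lets us work in a more generous model. In the \emph{cash-out game}, a policy has one extra option: after $d$ plays it may stop and receive $1-d/T$ instead of selecting an arm.

\begin{Lemma}\label{lem:cash}
A policy with expected payoff $V$ in the cash-out game can be converted into a policy for the original problem with expected payoff at least $V-\delta$.
\end{Lemma}

\begin{proof}
Follow the given policy until it selects an arm or cashes out. Suppose that it cashes out after $d$ plays, with arm $i$ at depth $k_i$. If $d=T$, select any arm. Otherwise, run the index policy for $T-d$ further steps, with the restarted charges
\[
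c'_i(k)=\min_{k_i\le j<k}\gamma_j(u_i(j))\ \ge\ c_i(k),\qquad k_i<k\le T.
\]
Each arm has at least $T-d$ such charges. Conditioned on the history, Lemmas~\ref{lem:charge} and~\ref{lem:index} hold with the same proofs, with the credit of arm $i$ starting from $0$ at depth $k_i$. So the conditional expected payoff is at least the conditional expected sum of the $T-d$ largest restarted charges.

At least $T-d$ of the charges $\lambda_1,\dots,\lambda_T$ belong to plays that were not made before cashing out. On every outcome, the sum above is therefore at least
\[
\frac{T-d}T-\sum_{t=1}^T\Big(\frac1T-\lambda_t\Big)^+.
\]
The subtracted term is nonnegative and has expectation $\delta$.
\end{proof}

\section{Main Algorithm and Proof Overview}

The algorithm computes three policies and a certified value for each. Appendix~\ref{app:comp} shows that all steps take polynomial time.

\paragraph{Step 1:} Compute $W$, scale the payoffs so that $W=1$, and compute $\delta$. The baseline has certified value $1$.

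\paragraph{Step 2:} Compute two policies for the cash-out game. The preemptive policy of Section~\ref{sec:small} comes with a lower bound $\vpre$ on its expected payoff. The sequential policy of Section~\ref{sec:large} comes with its exact expected payoff $\vseq$. Convert both by Lemma~\ref{lem:cash}. Their certified values are $\vpre-\delta$ and $\vseq-\delta$.

\paragraph{Step 3:} Run the policy with the largest certified value.

\medskip
The analysis splits according to a parameter of the optimal policy, which the algorithm need not know. In a run of that policy, let $h$ be the most-played arm other than $w$, with ties broken by index. The \emph{spread} is
\[
\mu=\E\Big[\sum_{i\notin\{w,h\}}\frac{\tau_i}T\Big].
\]
Set $\eps=10^{-5}$. We prove the following two theorems in Sections~\ref{sec:small} and~\ref{sec:large}.

\begin{Theorem}[Small spread]\label{thm:small}
If $\mu\le\frac1{15}$, then $\vpre\ge1+7\eps-\frac23\Delta$.
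\end{Theorem}

\begin{Theorem}[Large spread]\label{thm:large}
If $\mu\ge\frac1{15}$, then $\vseq\ge1+7\eps-\frac23\Delta$.
\end{Theorem}

Both proofs use the \emph{local copy} of the optimal policy on arm $i$. It runs the optimal policy on the real arm $i$ and on private simulations of all other arms. It is thus a randomized rule that plays only arm $i$, and its run has the same law as a run of the optimal policy. Local copies on different arms are independent. They appear only in the analysis.

\subsection{Proof of Theorem~\ref{thm:main}}

It suffices to find a certified value of at least
\[
1+2\eps-\Delta/2\ \ge\ (0.5+\eps)(2-\Delta)=(0.5+\eps)\cdot\opt.
\]
If $\Delta\ge4\eps$, the baseline has such a value. If $\Delta<4\eps$, then Theorems~\ref{thm:small} and~\ref{thm:large} and Lemma~\ref{lem:flat} give
\[
\max\{\vpre,\vseq\}-\delta\ \ge\ 1+7\eps-\tfrac53\Delta\ \ge\ 1+2\eps-\Delta/2,
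\]
where the last step uses $\frac76\Delta<\frac{14}3\eps<5\eps$. \qed

\paragraph{On the size of $\eps$.} We have not optimized the constants. In both cases we subsample the arms and bound their interference by Markov's inequality. The resulting gain is quadratic in a quantity that is already a small constant.

\section{Small Spread}\label{sec:small}

This section proves Theorem~\ref{thm:small}.

\subsection{Our Algorithm}

Suppose that arm $i$ has been played $k$ times and no other arm has been played. By Lemma~\ref{lem:index}, the remaining $T-k$ plays suffice to obtain
\[
H_i(k)=W_{T-k+1}\big([n]\setminus\{i\}\big)
\]
from the other arms. Our LP allows an exploration to end by claiming this value.

A \emph{plan} for arm $i$ is a randomized rule that plays only arm $i$. Before each play, it assigns the play a nonnegative integer \emph{level}. Levels are nondecreasing along the plan, and the level of the $k$-th play is at most $T-k$. After some number $k\ge0$ of plays, the plan ends in one of three ways, which determine its \emph{reward} $g_i$ and its \emph{duration} $e_i$:
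\[
\begin{array}{l|ccc}
 & \text{quit} & \text{select} & \text{hand off}\\ \hline
\text{reward } g_i & 0 & X_i(k) & H_i(k)\\
\text{duration } e_i & k/T & 1 & 1
\end{array}
\]
Let $K_i(\ell)$ be the number of plays of the plan with level less than $\ell$. We optimize over one plan per arm:
\begin{align*}
\max:\quad&\sum_i\E[g_i-e_i]\tag{$\lp$}\\
\text{subject to:}\quad&\sum_i\E[e_i]\le2.1,\\
&\sum_i\E\big[\min\{1,K_i(\ell)/\ell\}\big]\le2\qquad\forall\,\ell\in[T+1].
\end{align*}
Appendix~\ref{app:comp} writes this as a linear program of polynomial size. It is feasible, since all plans may quit at once. We also write $\lp$ for its optimal value.

\begin{tcolorbox}[title=Preemptive policy for the cash-out game]
Take optimal plans of $\lp$, with independent randomness. Activate each arm independently with probability $x=1/400$. Repeatedly apply the first rule that fits.
\begin{enumerate}
\item If an active plan selects, select its arm and stop.
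\item If an active plan hands off at depth $k$, let $S$ be the remaining budget and $B$ the set of inactive arms. Run $\idx(B,T-k+1,S+1)$ without its last play, and stop. If $B$ is empty, select any arm instead.
\item If all active plans have quit, or no budget remains, cash out.
\item Among the next plays of the unfinished active plans, make one with the lowest level.
\end{enumerate}
\end{tcolorbox}

\subsection{Analysis of the Algorithm}

\paragraph{Rounding.} The first lemma holds on every instance and supplies the certified value.

\begin{Lemma}\label{lem:round}
In the cash-out game, the preemptive policy has expected payoff at least
\[
\vpre:=1+x(1-5.1x)\cdot\lp-10.71\,x^2.
\]
\end{Lemma}

\begin{proof}
Sample the complete run of every active plan in advance, whether or not the policy executes all of it. Condition on arm $i$ being active, and on a complete run of its plan that selects or hands off after $k$ plays. Put $L=T-k+1$. We measure the interference from other arms by
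\begin{align*}
\beta&=\text{the number of other active plans whose complete run does not end by quitting},\\
\kappa&=\sum_{j\ne i\text{ active}}\min\{1,K_j(L)/L\},\\
\eta&=1-W_L(B)/H_i(k),
\end{align*}
where $B$ is the set of inactive arms, and $\eta=0$ if $H_i(k)=0$. The LP constraints give $\E[\beta]\le2.1x$ and $\E[\kappa]\le2x$. Also $\eta\in[0,1]$. Each of the $L$ largest charges outside arm $i$ belongs to an arm of $B$ with probability $1-x$, so $\E[\eta]\le x$.

Suppose that $\beta=0$ and $\kappa<1$. All plays of plan $i$ have level at most $T-k<L$. So until plan $i$ ends, the policy makes only plays of level less than $L$. The other active plans have $\kappa L\le L-1$ such plays in total. Hence plan $i$ ends within the budget, and the remaining budget $S$ satisfies $(1-\kappa)L\le S+1\le L$. If the plan selects, the payoff is $g_i$. If it hands off, the arms in $B$ are untouched, and Lemma~\ref{lem:index} gives an expected payoff of at least
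\[
(1-\kappa)\,W_L(B)=(1-\kappa)(1-\eta)\,g_i.
\]
In either case, the payoff obtained through plan $i$ is at least $(1-\beta-\kappa-\eta)g_i$ in expectation. This bound is trivially true when $\beta\ge1$ or $\kappa\ge1$. Removing the conditioning, plan $i$ contributes at least $x(1-5.1x)\,\E[g_i]$.

Let $\Lambda$ be the total duration of the active plans. If $\Lambda<1$, they all quit within the budget, and the policy cashes out for $1-\Lambda$. So cashing out contributes at least $1-\E[\Lambda]=1-x\sum_i\E[e_i]$. The total is at least
\[
1+x(1-5.1x)\sum_i\E[g_i-e_i]-5.1x^2\sum_i\E[e_i]\ \ge\ \vpre.\qedhere
\]
\end{proof}

\paragraph{The value of the LP.} The second lemma is where a small spread helps.

\begin{Lemma}\label{lem:lp}
If $\mu\le\frac1{15}$, then $\lp\ge\frac1{18}-4\Delta$.
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
For $x=1/400$, we have $x(1-5.1x)/18>13.7\eps$ and $10.71x^2<6.7\eps$. Lemmas~\ref{lem:round} and~\ref{lem:lp} now give $\vpre\ge1+7\eps-4x\Delta\ge1+7\eps-\frac23\Delta$.
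\end{proof}

\subsection{Proof of Lemma~\ref{lem:lp}}

Define the \emph{slack} of a run of the optimal policy as $Z=T-\tau_h$, and let $G(s)=\Pr[Z\le s]$. A run with small slack finds both $w$ and $h$ after few plays on other arms. The next claim shows that an index policy with a short horizon can exploit this, even when one arm is forbidden.

\begin{Claim}\label{clm:handoff}
For every arm $i$ and every $s\in\{0,\dots,T\}$,
\[
H_i(T-s)\ge\frac{G(s)}3-\frac{2s}{3T}-\Delta.
\]
\end{Claim}

\begin{proof}
If $s\ge T/2$, the right side is at most $0$. Assume $s<T/2$ and put $L=s+1\le T$. Call a play \emph{shallow} if it is one of the first $L$ plays of its arm. Take the first $3L$ shallow plays of the padded run, or all of them if there are fewer. Let $\nu_j$ be the number of these that belong to arm $j$. This is a stopping time, so the event $E_j=\{\nu_j=L\}$ lies in $\F_j(s)$. It implies $D_j>s$.

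First, we use charges and credits with horizon $L$. On $E_j$, the credit of arm $j$ at depth $\nu_j$ equals $X_j(L)$. The martingale property and Lemma~\ref{lem:charge} give
\begin{equation}\label{eq:short}
\sum_{j\ne i}\E\big[X_j(T)\one[E_j]\big]=\sum_{j\ne i}\E\big[X_j(L)\one[E_j]\big]\le\Gamma_L\big([n]\setminus\{i\},3L\big)\le3H_i(T-s).
\end{equation}

Second, we return to horizon $T$ and bound the left side of~\eqref{eq:short} from below. Let $D'_j=s$ if $j\ne i$ and $E_j$ occurs, and let $D'_j=D_j$ otherwise. These are stopping times with total at most $2T$. By~\eqref{eq:pad} and the nonnegativity of credits and payoffs,
\[
\sum_j\E[Y_j(D'_j)]\ge\opt-\sum_{j\ne i}\E\big[X_j(T)\one[E_j]\big].
\]
Moreover, $\sum_jD'_j\le2T-\sum_{j\ne i}(D_j-s)\one[E_j]$. Substituting both bounds into~\eqref{eq:fair} yields
\begin{equation}\label{eq:long}
\sum_{j\ne i}\E\big[X_j(T)\one[E_j]\big]\ge\E\Big[\sum_{j\ne i}\frac{D_j-s}T\,\one[E_j]\Big]-3\Delta.
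\end{equation}

Every term of the last sum is nonnegative. Consider a run with $Z\le s$. Then $D_w$ and $D_h$ are at least $T-s\ge L$, and the other arms have at most $s$ plays in total. The padded run thus has at most $3L$ shallow plays, so both $E_w$ and $E_h$ occur. At least one of $w,h$ differs from $i$, and its term is at least $1-2s/T$. Combining~\eqref{eq:short} and~\eqref{eq:long},
\[
3H_i(T-s)\ge(1-2s/T)\,G(s)-3\Delta\ge G(s)-2s/T-3\Delta.\qedhere
\]
\end{proof}

We now build a solution of $\lp$ from the local copies of the optimal policy. The level of a play of arm $i$ is the number of earlier plays on other arms in the simulated run. After its $\tau_i$ plays, the plan selects if $i=w$, hands off if $i=h$, and quits otherwise. The objective and the constraints are sums of single-arm expectations, so we may evaluate them on one common run of the optimal policy.

In this run, the $k$-th play of an arm happens at time $k$ plus its level. So its level is at most $T-k$, and the plans are valid. The sum $\sum_i\min\{\ell,K_i(\ell)\}$ counts the plays that are among the first $\ell$ of their arm and have level less than $\ell$. They all happen before time $2\ell$, which proves the second family of constraints. The expected total duration is $2+\mu\le2.1$, and the expected total reward is $\opt+\E[H_h(T-Z)]$. By Claim~\ref{clm:handoff},
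\[
\lp\ge-\Delta-\mu+\frac{\E[G(Z)]}3-\frac{2\,\E[Z]}{3T}-\Delta.
\]
If $Z'$ is an independent copy of $Z$, then $\E[G(Z)]=\Pr[Z'\le Z]\ge\frac12$. By Lemma~\ref{lem:fair},
\[
\frac{\E[Z]}T=\mu+\E\Big[2-\sum_i\frac{D_i}T\Big]\le\mu+3\Delta.
\]
Therefore $\lp\ge\frac16-\frac53\mu-4\Delta\ge\frac1{18}-4\Delta$. \qed

\section{Large Spread}\label{sec:large}

A \emph{sequential} policy for the cash-out game visits the arms in a fixed order. At each moment it plays the current arm, selects it, or moves on for good. After the last arm, it cashes out. We compute the best such policy by dynamic programming for the two orders $1,\dots,n$ and $n,\dots,1$. Let $\vseq$ be the larger of the two values.

\subsection{Proof of Theorem~\ref{thm:large}}

Write $d_i=D_i/T$, and define
\[
q_i=\Pr[w=i],\qquad m_i=\E\big[d_i\,\one[d_i\le\tfrac12]\big].
\]
The next lemma quantifies the gain from finishing a short exploration of one arm and then selecting another.

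\begin{Lemma}\label{lem:seq}
$\vseq\ge1+\frac2{243}\sum_im_i(1-q_i)-\frac23\Delta$.
\end{Lemma}

An arm $i\notin\{w,h\}$ satisfies $\tau_i\le\tau_h$ and $\tau_i+\tau_h\le T$, so $d_i\le\frac12$. Hence $\sum_im_i\ge\mu\ge\frac1{15}$.

Let $i^*$ maximize $q_i$, and put $a=\min\{m_{i^*},\frac1{15}\}$. Every other arm has $1-q_i\ge\frac12$. The selected arm has $d_w=1$, so $m_{i^*}\le\frac12(1-q_{i^*})$. It follows that
\[
\sum_im_i(1-q_i)\ \ge\ 2a^2+\frac12\Big(\frac1{15}-a\Big)\ \ge\ \frac2{225},
\]
because the middle expression is decreasing on $[0,\frac1{15}]$. Since $\frac2{243}\cdot\frac2{225}=\frac4{54675}>7\eps$, the theorem follows from Lemma~\ref{lem:seq}. \qed

\subsection{Proof of Lemma~\ref{lem:seq}}

Randomization does not improve the value of the dynamic program, so it suffices to exhibit a good randomized sequential policy. Consider the order $1,\dots,n$. Activate each arm independently with probability $y=2/9$, and run the local copies of the optimal policy on the active arms in order.
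\begin{itemize}
\item If the copy on arm $i$ selects $i$, select it and stop.
\item If the copy asks to play arm $i$ when no budget remains, also select $i$ and stop.
\item If the copy ends without selecting $i$, move on.
\end{itemize}

In this proof, $d_i$ refers to the complete run of the copy on arm $i$. Thus the $d_i$ are independent and have the same marginals as before. Let $I_i$ indicate that this copy is started. Then $I_i$ is independent of its run, and $\alpha_i:=\E[I_i]\le y$. Put $\Lambda=\sum_iI_id_i$.

Given that a copy is started, the expected payoff from its arm is at least $R_i$. Indeed, if the copy is interrupted, the martingale property shows that the current payoff is at least the conditional expected payoff of finishing it. If $\Lambda<1$, no started copy selects its arm or is interrupted, and the policy cashes out for $1-\Lambda$. So the expected payoff is at least
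\begin{equation}\label{eq:seq}
\sum_i\alpha_iR_i+\E[(1-\Lambda)^+]=1+\sum_i\alpha_i\sigma_i+\E[(\Lambda-1)^+].
\end{equation}
By Lemma~\ref{lem:fair}, $\sum_i\alpha_i\sigma_i\ge-3y\Delta=-\frac23\Delta$.

It remains to bound the last term of~\eqref{eq:seq}. For $i<j$, let $A_{ij}$ be the intersection of three independent events:
\begin{enumerate}
\item arm $i$ is active and $d_i\le\frac12$;
\item arm $j$ is active and the complete run of its copy selects $j$;
\item the values $d_k$ of the active arms $k\notin\{i,j\}$ sum to at most $\frac12$.
\end{enumerate}
If the third event fails, then the values $\min\{1,2d_k\}$ of the active arms sum to at least $1$. In a run of the optimal policy, the selected arm contributes $1$ to $\sum_k\min\{1,2d_k\}$, and the other arms contribute at most $2$ in total. By Markov's inequality, the third event has probability at least $1-3y$.

On $A_{ij}$, no copy before $j$ selects its arm, and these copies need at most $T$ plays in total. So the copies on $i$ and $j$ are both started, and $j$ is the last one to start. As $d_j=1$, we get $\Lambda-1=\sum_{k<j}I_kd_k$. In particular, all events $A_{ij}$ that occur on a given outcome have the same $j$. Hence $(\Lambda-1)^+\ge\sum_{i<j}d_i\one[A_{ij}]$, and
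\[
\E[(\Lambda-1)^+]\ \ge\ y^2(1-3y)\sum_{i<j}m_iq_j=\frac4{243}\sum_{i<j}m_iq_j.
\]
The reverse order gives the same bound with the sum over $i>j$. Averaging the two bounds and using $\sum_{j\ne i}q_j=1-q_i$ proves the lemma. \qed

\appendix

\section{Polynomial-Time Implementation}\label{app:comp}

\subsection{Indices and the quantities $W_L(B)$ and $\delta$}

We need only the horizons $L\le T+1$. The index $\gamma_k(u)$ is the smallest $\lambda\ge0$ with $Q_k(u;\lambda)=0$. It is therefore the optimal value of the linear program that minimizes $\lambda\ge0$ subject to $a_k(u)=0$ and, for all states $v$ of the arm and all $j<L$,
\[
a_L(v)=r(v),\qquad a_j(v)\ge0,\qquad a_j(v)\ge-\lambda+\sum_{v'}p_{vv'}\,a_{j+1}(v').
\]

For a threshold $z$, the number of charges of arm $i$ that exceed $z$ is the first depth $j$ with $\gamma_j(u_i(j))\le z$, or $L$ if there is none. Its distribution is computed by a forward pass over states and depths. Convolution gives the distribution of the total count $C(z)$ over the arms in $B$. Then
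\[
W_L(B)=\int_0^\infty\E\big[\min\{L,C(z)\}\big]\,dz.
\]
The integrand is a step function that changes only at the polynomially many indices, so the integral can be computed exactly. After scaling to $W=1$, the same integral over $[1/T,\infty)$, with $L=T$ and $B=[n]$, equals $\delta$.

\subsection{The program $\lp$}

A plan is a policy in an acyclic decision process with nodes $(u,k,\ell)$. A node records the state, the depth, and the level of the previous play, which is $0$ initially. Its actions are to quit, to select, to hand off, or to play with a level $\ell'$ satisfying $\ell\le\ell'\le T-k-1$. A play leads to $(v,k+1,\ell')$ with probability $p_{uv}$.

For each node and action, introduce a nonnegative variable for the probability of taking that action at that node. Impose flow conservation, with one unit entering the start node of each arm. Every plan gives such a flow. Conversely, every flow is realized by the plan that chooses actions in proportion to their variables.

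The quantities $\E[g_i]$ and $\E[e_i]$ are linear in the variables of the ending actions. Since levels are nondecreasing, $\E[\min\{\ell,K_i(\ell)\}]$ is the total flow on plays of level less than $\ell$ that leave nodes of depth less than $\ell$. Thus $\lp$ is a linear program of polynomial size.

\subsection{The sequential policy}

For the order $1,\dots,n$, let $J_i(u,S)$ be the optimal value when the current arm $i$ is in state $u$ and $S$ plays remain. Set $J_{n+1}(\cdot,S)=S/T$. Then
\[
J_i(u,S)=\max\Big\{r(u),\ \ J_{i+1}\big(u_{i+1}(0),S\big),\ \ \sum_vp_{uv}\,J_i(v,S-1)\Big\},
\]
where the last option is omitted if $S=0$. The value of this order is $J_1(u_1(0),T)$. The reverse order is symmetric.

\end{document}
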